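# A short proof of the asymptotics of sparse acyclic digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Panafieu and Dovgal found the asymptotic probability that a random digraph with $n$ vertices and $m$ arcs is acyclic, below and inside the critical window. We give a short, self-contained proof. The denominator of Robinson's generating function is a limit of polynomials with positive zeros. This reduces Cauchy's integral, in both regimes, to the pointwise limit of one Gaussian expectation. The same argument gives the probability that the digraph is elementary.

## 1. Results and previous work

Choose uniformly a digraph on $\{1,\dots,n\}$ with $m$ arcs. Loops and multiple arcs are forbidden, and 2-cycles are allowed. Let $P_0(n,m)$ be the probability that it is acyclic. Let $P_1(n,m)$ be the probability that it is *elementary*, meaning that every strong component is a single vertex or a cycle. Throughout, $j\in\{0,1\}$. A reader interested only in acyclic digraphs can set $j=0$.

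As in [1] and [6], put

$$e_k=\frac{(6k)!}{2^{5k}3^{2k}(2k)!\,(3k)!},\qquad A(\nu,\mu)=\frac{e^{-\mu^3/6}}{3^{(\nu+1)/3}}\sum_{k\ge0}\frac{(3^{2/3}\mu/2)^k}{k!\,\Gamma\big(\frac{\nu+1-2k}{3}\big)}.$$

Define formal power series by

$$L_j(x)=\sum_{k\ge0}\Big(\frac{1+6k}{1-6k}\Big)^{j}e_k(-x)^k,\qquad \frac1{L_j(x)}=\sum_{q\ge0}d_{j,q}\,x^q .$$

Finally, let

$$I_j(s)=\frac1{2\pi i}\int w^je^{w^3/6-sw}\,dw,\qquad \Phi_j(\mu)=\frac{e^{-\mu^3/6}}{2\pi i}\int_{\Re s=2}\frac{e^{\mu s}}{I_j(s)}\,ds. \tag{1}$$

The first integral runs upwards along any vertical line in $\Re w>0$. Thus $I_0(s)=2^{1/3}\mathrm{Ai}(2^{1/3}s)$ and $I_1=-I_0'$.

**Theorem.** Let $n\to\infty$ and $m=n(1+\mu n^{-1/3})$, where $\mu=\mu(n)$ is bounded above and $\liminf m/n>0$. Then

$$P_0(n,m)\sim e^{m/n}n^{-1/3}\Phi_0(\mu),\qquad P_1(n,m)\sim\Phi_1(\mu). \tag{2}$$

If $\mu\to-\infty$, then

$$P_0(n,m)\sim e^{m/n}(1-m/n),\qquad P_1(n,m)\to1. \tag{3}$$

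For every real $\mu$ we have $\Phi_j(\mu)>0$, and

$$\Phi_j(\mu)=\sqrt{2\pi}\sum_{q\ge0}d_{j,q}\,A\big(3q+j-\tfrac12,\mu\big). \tag{4}$$

The case $j=0$ is the main theorem of de Panafieu and Dovgal [1, §3.2]. In their notation, $d_{0,q}=e_q^{(-1)}$ and $s_q^-(\mu)=\frac23e^{\mu^3/6}3^{q+1/6}A(3q-\frac12,\mu)$. So (2) and (4) read

$$P_0(n,m)\sim\frac{3^{5/6}}2\,\frac{e^{m/n-\mu^3/6}\sqrt{2\pi}}{n^{1/3}}\sum_{q\ge0}3^{-q}e_q^{(-1)}s_q^-(\mu).$$

The case $j=1$ is their second theorem [1, §3.3], with one correction. With $E(x)=\sum e_kx^k$, the arXiv version prints the denominator $x/2+E(x)+3x^2E'(x)$. The correct denominator is $L_1(x)=(1+x/2)E(-x)-3x^2E'(-x)$. The second-order term in that theorem is proved in the appendix.

### Previous proofs

The proof in [1] decomposes the generating function of graphs into trees, unicycles and complex parts. It then applies a bivariate semi-large powers lemma to each term of a multiple infinite series. That paper is an extended abstract. It gives no uniform bounds for the summation, and it omits the proof of the lemma when $\mu\to-\infty$.

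The strongest results I know are those of Ralaivaosaona, Rasendrahasina and Wagner [2], extended by Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [3]. They concern binomial models, and the Airy integrals (1) are due to them. They also cover the supercritical range, which is treated neither in [1] nor here. The proof in [3] uses two successive saddle-point analyses, one for the deformed exponential function and one for the Cauchy integral involving its reciprocal. That subcritical digraphs are elementary with high probability is due to Łuczak and Seierstad [10].

### What is new

The contribution is the proof. Its main point is a convexity property (Lemma 2), which bounds the Cauchy integrand on the whole circle in terms of its values at three points. As a result:

- Only a pointwise limit has to be computed, and no saddle-point estimate is needed on the rest of the circle.
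- One formula, (12), covers both regimes and both families, directly for simple digraphs.
- No enumeration of undirected graphs and no asymptotics of zeros are used.

Sections 2–5 prove (2) and (3). Section 6 shows that the series of [1] converges and equals the Airy integral of [2, 3].

The ingredients are classical, and they are reproved below. The exact formula is Robinson's [4]; see also [5]. Gaussian integral representations are used in [7] and [3]. The reality of the zeros goes back to Laguerre, and we obtain it by an averaging trick of Pólya and de Bruijn (see [8]). The use of real zeros for local limit theorems is familiar from, for example, [9]. Beyond basic analysis, we quote only the exponential formula, the formulas of Stirling and Hankel, and Chernoff's bound.

## 2. The Airy integral

We first record the standard expansion of $I_j$. Let $\Re s\ge2$ and $\xi=\sqrt{2s}$, so that $|\arg\xi|<\pi/4$ and $\Re\xi\ge2$. Substituting $w=\xi-it$ in (1) gives

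$$I_j(s)=\frac{\xi^{j-1/2}e^{-\xi^3/3}}{\sqrt{2\pi}}K_j(\xi),\qquad K_j(\xi)=\sqrt{\frac{\xi}{2\pi}}\int_{\mathbb R}\Big(1-\frac{it}\xi\Big)^je^{it^3/6}e^{-\xi t^2/2}\,dt. \tag{5}$$

The even part of $(1-it/\xi)^je^{it^3/6}$ is $\cos(t^3/6)+j(t/\xi)\sin(t^3/6)$. Since $e_k=(6k-1)!!/(6^{2k}(2k)!)$, the Taylor terms of the cosine contribute $e_k(-\xi^{-3})^k$ to $K_j$. Those of the sine contribute $-j\frac{12k}{6k-1}e_k(-\xi^{-3})^k$.

Let $L_{j,Q}$ be the sum of the terms of $L_j$ of degree less than $Q$. On the real line, a Taylor remainder of the sine or cosine is bounded by the first omitted term. Hence, for $Q\ge1$,

$$|K_j(\xi)-L_{j,Q}(\xi^{-3})|\le\sqrt{\frac{|\xi|}{\Re\xi}}\Big(1+\frac{12Q}{6Q-1}\Big)\frac{e_Q}{(\Re\xi)^{3Q}}\le\frac{5e_Q}{(\Re\xi)^{3Q}}. \tag{6}$$

Taking $Q=1$, with $e_1=5/24$, gives $|K_j(\xi)-1|<1/4$.

On the line $\Re s=b^2/2$, where $b\ge2$, write $\xi=a+i\eta$. Then

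$$a=\sqrt{b^2+\eta^2},\qquad \Re(\xi^3)=a(b^2-2\eta^2). \tag{7}$$

It follows that $1/I_j(s)=O(\exp(-|s|^{3/2}/2))$ in each vertical strip within $\Re s\ge2$. So $\Phi_j$ is entire, and its line of integration may be moved to any $\Re s=b^2/2\ge 2$.

## 3. The generating function and its zeros

In the *binomial model*, each of the $n(n-1)$ arcs is absent independently with probability $e^{-h}$, where $0<h<\log2$. Let $p_0(n,h)$ and $p_1(n,h)$ be the probabilities that this digraph is acyclic and elementary, respectively. Put $\omega=e^h-1$ and $v=\omega/(1-\omega)$. Let $T$ be the operator that multiplies the coefficient of $z^k$ by $e^{-hk^2/2}$, and define the entire function

$$f_j=T\big[(1-vz)^je^{-z}\big].$$

**Lemma 1** (Robinson). We have

$$p_j(n,h)=(1-\omega)^{jn}\,e^{hn-hn^2/2}\,n!\,[z^n]\frac1{f_j(z)}.$$

*Proof.* A given digraph with $k$ vertices and $\ell$ arcs has probability $e^{-hk(k-1)}\omega^\ell$. With weight $\omega$ per arc, the permitted strong components have exponential generating function $S_j=z+j\sum_{k\ge2}(\omega z)^k/k$.

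Every nonempty digraph has a *source component*, that is, a strong component that no arc enters. So the sum of $(-1)^{|\mathcal S|}$ over all sets $\mathcal S$ of source components is zero. Sum this identity over the permitted digraphs, weighted by their probabilities, and group the terms by the set $U$ of vertices covered by $\mathcal S$. There are three independent conditions:

- $U$ induces a disjoint union of permitted components;
- no arc enters $U$;
- the complement of $U$ induces a permitted digraph.

With $k=|U|$, the exponential formula gives

$$\sum_{k=0}^n\big([z^k]e^{-S_j}\big)\,e^{-hk(k-1)-hk(n-k)}\,\frac{p_j(n-k,h)}{(n-k)!}=\mathbf 1_{n=0}.$$

For $g(n)=n^2/2-n$ we have $k(n-1)=k^2/2+g(n)-g(n-k)$. Therefore $\sum_n p_j(n,h)e^{hg(n)}z^n/n!$ is the reciprocal of $T[e^{-S_j}](z)=f_j((1-\omega)^jz)$. ∎

**Lemma 2.** Suppose that $f_j>0$ on $[0,r]$. Then $|f_j(z)|\ge f_j(|z|)>0$ for $|z|\le r$. Moreover, $\log|f_j(re^{i\theta})|$ is a convex function of $\log\sin(\theta/2)$ for $0<\theta\le\pi$.

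*Proof.* Let $\mathcal R$ be the set of nonconstant polynomials $R(z)=\prod_k(1-z/x_k)$ with all $x_k>0$. For $R\in\mathcal R$ and $\rho>0$,

$$|R(\rho e^{i\theta})|^2=\prod_k\Big((1-\rho/x_k)^2+4(\rho/x_k)\sin^2(\theta/2)\Big).$$

Each factor is smallest at $\theta=0$, and its logarithm is convex in $\log\sin(\theta/2)$. So it suffices to show that $f_j$ is a pointwise limit of members of $\mathcal R$.

The operator $C_\alpha R(z)=\frac12\big(R(ze^{i\alpha})+R(ze^{-i\alpha})\big)$ multiplies the coefficient of $z^k$ by $\cos k\alpha$. We claim that $C_\alpha R\in\mathcal R$ if $0<\alpha\deg R<\pi/2$. For $\Im z>0$ and $x>0$ we have $|z-xe^{-i\alpha}|>|z-xe^{i\alpha}|$, and hence $|R(ze^{i\alpha})|>|R(ze^{-i\alpha})|$. So the real polynomial $C_\alpha R$ has only real zeros. Its coefficients still alternate in sign, so these zeros are positive.

For large $N$, take $\alpha=\sqrt{h/N^3}$ and apply $C_\alpha$ a total of $N^3$ times to $(1-vz)^j(1-z/N)^N$. Since $(\cos k\alpha)^{N^3}\to e^{-hk^2/2}$, the coefficients of the result tend to those of $f_j$. They are bounded in modulus by those of $(1+vz)e^z$. So the polynomials converge to $f_j$ everywhere. ∎

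## 4. Asymptotics in the binomial model

**Proposition 3.** Let $h=\lambda/n$, where $\lambda=\lambda(n)$ and $\liminf\lambda>0$.

**(a)** If $n^{1/3}(\lambda-1)\to-\infty$, then $p_j(n,h)\sim\big(e^\lambda(1-\lambda)\big)^{1-j}$.

**(b)** If $n^{1/3}(\lambda-1)\to\mu\in\mathbb R$, then $(n^{1/3}/e)^{1-j}\,p_j(n,h)\to\Phi_j(\mu)$.

*Proof.* Take $\delta$ with $2h^{1/3}\le\delta<1$, to be chosen in Step 3, and put

$$c=1-\delta,\qquad r=\frac{ce^{-c}}h,\qquad \varepsilon=\sqrt{h\delta},\qquad \kappa=\sqrt{h/\delta^3}.$$

Note that $\kappa\le1$ and $\kappa\delta\le h^{1/3}$.

**Step 1. A Gaussian expectation.** We have

$$e^{-hk^2/2}=\frac1{\sqrt{2\pi h}}\int_{\mathbb R}e^{(c+it)^2/(2h)+k(c+it)}\,dt.$$

Summing over $k$ gives

$$f_j(re^{i\theta})=\frac1{\sqrt{2\pi h}}\int_{\mathbb R}\Big(1-\frac vh\,ce^{iu}\Big)^j\exp\frac{(c+it)^2/2-ce^{iu}}h\,dt,\qquad u=t+\theta.$$

Let $\chi(u)=e^{iu}-1-iu+u^2/2$. The numerator in the exponent equals

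$$c^2/2-c-ic\theta-\theta^2/2+u\theta-\delta u^2/2-c\chi(u).$$

Substituting $\theta=\varepsilon y$ and $u=\kappa\delta Z$, we obtain the exact identity

$$f_j(re^{i\varepsilon y})=\delta^{j-1/2}e^{(c^2/2-c-ic\varepsilon y)/h}\,G_n(y),\qquad G_n(y)=e^{-\delta y^2/2}\,\mathbb E\big[B^je^{yZ-W}\big]. \tag{8}$$

Here $Z$ is a standard normal variable. The quantities $B$ and $W$, with their Taylor expansions (recall that $v=h+O(h^2)$), are

$$B=\frac{1-(v/h)ce^{i\kappa\delta Z}}{\delta}=1-i\kappa Z+O\big(h^{1/3}(1+Z^2)\big),$$

$$W=\frac ch\,\chi(\kappa\delta Z)=-\frac{i\kappa Z^3}6+O\big(h^{1/3}(1+Z^4)\big).$$

Since $\cos u\ge1-u^2/2$, we have $\Re W\ge0$. The function $e^{-w}$ is bounded by 1 and is 1-Lipschitz on $\Re w\ge0$. So for each fixed $y$, uniformly in $\delta$,

$$G_n(y)=e^{-\delta y^2/2}\,\mathbb E\big[(1-i\kappa Z)^je^{yZ+i\kappa Z^3/6}\big]+O(h^{1/3}). \tag{9}$$

**Step 2. Cauchy's formula.** At $y=0$, the expectation in (9) is $K_j(\delta h^{-1/3})$, which is within $1/4$ of 1. So for large $n$ the real number $G_n(0)$ is at least $1/2$, for all admissible $\delta$ at once. Letting $\delta$ increase to 1 in (8) shows that $f_j>0$ on all of $[0,r]$. By Lemma 2, $f_j$ has no zero in $|z|\le r$, and

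$$|G_n(y)|\ge G_n(0)\ge\tfrac12\qquad(y\in\mathbb R). \tag{10}$$

Put

$$\beta=\frac{(\lambda-c)\varepsilon}h,\qquad \Delta=\frac{\lambda\log(\lambda/c)-(\lambda-c)-(\lambda-c)^2/2}{h}=\frac1h\int_c^\lambda\frac{(\lambda-x)(1-x)}x\,dx. \tag{11}$$

Apply Cauchy's formula on $|z|=r$ in Lemma 1 and insert (8). Stirling's formula and $(1-\omega)^n\sim e^{-\lambda}$ give

$$p_j(n,h)=(1+o(1))\,(e^\lambda\delta)^{1-j}\,e^{\Delta}\sqrt{\frac\lambda{2\pi}}\int_{-\pi/\varepsilon}^{\pi/\varepsilon}\frac{e^{-i\beta y}}{G_n(y)}\,dy. \tag{12}$$

**Step 3. The limit.** We pass to the limit under the integral sign, which Step 4 will justify.

(a) By passing to subsequences, we may assume $\lambda\to\lambda_0\in(0,1]$. Choose $\delta=1-\lambda$. Then $\beta=\Delta=0$ and $\kappa\to0$. By (9),

$$G_n(y)\to G(y)=e^{\lambda_0y^2/2}.$$

The integral in (12) tends to $\sqrt{2\pi/\lambda_0}$, which gives (a).

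(b) Choose $\delta=bh^{1/3}$ with $b=2$. Then $\kappa=b^{-3/2}$, and (11) gives

$$\beta\to(\mu+b)\sqrt b,\qquad \Delta\to-\int_{-b}^{\mu}(\mu-x)x\,dx=-\frac{\mu^3}6+\frac{\mu b^2}2+\frac{b^3}3.$$

Let $s=b^2/2-i\sqrt b\,y$. By (9) and the substitution $w=b-iZ/\sqrt b$ in (1),

$$G_n(y)\to G(y)=\sqrt{2\pi}\,b^{1/2-j}\,e^{b^3/3-ib^{3/2}y}\,I_j(s).$$

Hence (12) gives

$$(n^{1/3}/e)^{1-j}\,p_j(n,h)\to e^{-\mu^3/6}\,\frac{\sqrt b}{2\pi}\int_{\mathbb R}\frac{e^{\mu s}}{I_j(s)}\,dy=\Phi_j(\mu).$$

**Step 4. Domination.** In both cases $|G(y)|/y^2\to\infty$ as $y\to\infty$; for (b) this follows from Section 2. Fix $Y>1$ with $|G(Y)|>Y^2|G(1)|$. Let

$$\sigma(y)=\frac{\sin(\varepsilon y/2)}{\sin(\varepsilon/2)},$$

so that $2y/\pi\le\sigma(y)\le y$ for $1\le y\le\pi/\varepsilon$.

By Lemma 2 and (8), $\log\big(|G_n(y)|/\sigma(y)^2\big)$ is a convex function of $\log\sigma(y)$. For large $n$ it is larger at $y=Y$ than at $y=1$. By convexity, it remains larger beyond $Y$. Thus

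$$|G_n(y)|\ge|G_n(1)|\,\sigma(y)^2\ge 2y^2/\pi^2\qquad(Y\le y\le\pi/\varepsilon).$$

The function $|G_n|$ is even. Together with (10), this bounds the integrand of (12) by a constant multiple of $1/(1+y^2)$, uniformly for large $n$. Dominated convergence applies. ∎

## 5. A fixed number of arcs: proof of (2) and (3)

Both properties are preserved when arcs are deleted, so $P_j(n,m)$ is nonincreasing in $m$. In the binomial model with $h=\lambda/n$, the number of arcs is binomial with mean $\lambda n+O(1)$. Given that number, the digraph is uniform. With $\lambda_\pm=m/n\pm n^{-2/5}$, Chernoff's bound therefore gives

$$p_j(n,\lambda_+/n)-e^{-\Omega(n^{1/5})}\le P_j(n,m)\le p_j(n,\lambda_-/n)+e^{-\Omega(n^{1/5})}. \tag{13}$$

Since $n^{-2/5}=o(n^{-1/3})$, both parts of Proposition 3 also hold for $P_j(n,m)$, with $\lambda=m/n$. This proves (3).

Next we show that

$$\Phi_j(\mu)\sim|\mu|^{1-j}\qquad(\mu\to-\infty). \tag{14}$$

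Take any sequence $\mu_k\to-\infty$. By part (b), we can choose $n_k$ increasing so fast that $\lambda_k=1+\mu_kn_k^{-1/3}\to1$ and

$$(n_k^{1/3}/e)^{1-j}\,p_j(n_k,\lambda_k/n_k)-\Phi_j(\mu_k)\to0.$$

By part (a), the first term is asymptotic to $|\mu_k|^{1-j}$. This proves (14).

Part (b) also shows that $\Phi_j$ is nonnegative and nonincreasing on $\mathbb R$. If it had a real zero, it would vanish on a half-line. Being entire, it would then vanish identically, contrary to (14). Hence $\Phi_j>0$.

It suffices to prove (2) along subsequences on which $\mu$ converges in $[-\infty,\infty)$. If the limit is finite, use part (b) for $P_j$, together with the continuity and positivity of $\Phi_j$. If the limit is $-\infty$, use (3) and (14). ∎

## 6. The series: proof of (4)

Fix $\mu\in\mathbb R$. By (5), for every $b\ge2$,

$$\Phi_j(\mu)=\sqrt{2\pi}\,\frac{e^{-\mu^3/6}}{2\pi i}\int_{\Re s=b^2/2}\frac{\xi^{1/2-j}e^{\mu s+\xi^3/3}}{K_j(\xi)}\,ds. \tag{15}$$

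For real $\nu$ we also have

$$\frac{e^{-\mu^3/6}}{2\pi i}\int_{\Re s=b^2/2}\xi^{-\nu}e^{\mu s+\xi^3/3}\,ds=A(\nu,\mu). \tag{16}$$

To see this, expand $e^{\mu s}=e^{\mu\xi^2/2}$ in powers of $\mu$; termwise integration is justified by (7). Then put $\zeta=\xi^3/3$, so that $ds=d\zeta/\xi$. The new contour runs from $\infty e^{-3\pi i/4}$ to $\infty e^{3\pi i/4}$, passing to the right of 0. Hankel's formula $\frac1{2\pi i}\int\zeta^{-\tau}e^\zeta\,d\zeta=1/\Gamma(\tau)$ gives (16).

It remains to expand $1/K_j$ in (15). Let $Q$ be large and choose $b=(3Q)^{1/3}$. We have

$$\frac{e_k}{e_{k-1}}=\frac{(6k-1)(6k-5)}{24k}\le\frac{3k}2,\qquad k!\le\Big(\frac{k+1}2\Big)^k,$$

and therefore $e_k\le\frac5{36}\big(3(k+1)/4\big)^k$ for $k\ge1$. On the disc $|x|\le1/Q$, this gives

$$|L_{j,Q}(x)-1|\le\frac75\cdot\frac5{36}\sum_{k\ge1}\Big(\frac34\Big)^k=\frac7{12}.$$

By Cauchy's inequality, the coefficient of $x^q$ in $1/L_{j,Q}$ is at most $3Q^q$ in modulus. For $q<Q$, this coefficient is $d_{j,q}$.

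On our line, $\Re\xi\ge b$ and $|\xi^{-3}|\le1/(3Q)$. The error in (6) is at most $5e_Q(3Q)^{-Q}=O(4^{-Q})$. Both $K_j(\xi)$ and $L_{j,Q}(\xi^{-3})$ are bounded away from zero. Hence, uniformly on the line,

$$\frac1{K_j(\xi)}=\sum_{q<Q}d_{j,q}\,\xi^{-3q}+O(3^{-Q}).$$

Insert this in (15). By (16), the sum gives the first $Q$ terms of (4).

To bound the error, use (7). Since $b\le a\le b+\eta^2/(2b)$, we have $\Re(\xi^3)\le b^3-\frac32b\eta^2$. Also $|ds|\le\sqrt2\,|\xi|\,d\eta$ and $|\xi|^2=b^2+2\eta^2$. So the error is at most a constant times

$$3^{-Q}e^{b^3/3+\mu b^2/2}\int_{\mathbb R}(b^2+2\eta^2)e^{-b\eta^2/2}\,d\eta=(e/3)^Q\,e^{O(Q^{2/3})}.$$

This tends to 0 because $e<3$. Hence (4) holds, and the Theorem is proved. ∎

## Appendix. The second-order term for elementary digraphs

The second theorem of [1] also states that $P_1\sim1-1/(2|\mu|^3)$ just below the window. Taken literally, this follows from (3). A standard subgraph count gives the stronger intended statement. The Theorem does not depend on it.

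**Proposition 4.** If $\mu\to-\infty$ and $|\mu|=o(n^{1/3})$, then $1-P_1(n,m)\sim1/(2|\mu|^3)$.

*Proof.* By (13), we may work in the binomial model with arc probability $p=(1-\delta)/n$, where $\delta\sim|\mu|n^{-1/3}$.

An *ear* of a digraph $H$ is a directed path of positive length, possibly closed, whose ends lie in $H$ and whose arcs and inner vertices do not. A *bicycle* is a cycle together with one ear. A digraph is non-elementary exactly when its number $X$ of bicycles is positive.

Write $(n)_k=n(n-1)\cdots(n-k+1)$. Among the possible bicycles with $k\ge3$ vertices, $\frac12(n)_k\big(\binom k2-1\big)$ have an open ear and $\frac12(n)_k(k-2)$ have a closed one. Each has $k+1$ arcs. Since $1-k^2/n\le(n)_k/n^k\le1$,

$$\mathbb EX=\sum_{k\ge3}\frac{(k-2)(k+3)}4\,(n)_k\,p^{k+1}\sim\frac1{2n\delta^3}.$$

Condition on the presence of a bicycle $H$ with $k$ vertices. Any other bicycle is vertex-disjoint from $H$ or contains an ear of $H$. So the conditional probability that another bicycle exists is at most

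$$\mathbb EX+k^2\sum_{\ell\ge1}n^{\ell-1}p^\ell\le\mathbb EX+\frac{k^2}{n\delta}.$$

Summing over $H$ gives

$$\mathbb EX\ge\mathbb P(X\ge1)\ge\mathbb P(X=1)\ge\mathbb EX-O\big((n\delta^3)^{-2}\big).$$

Since $n\delta^3\sim|\mu|^3\to\infty$, the claim follows. ∎

## References

1. É. de Panafieu and S. Dovgal, *Counting directed acyclic and elementary digraphs*, Sém. Lothar. Combin. 84B (2020), Article 2; arXiv:2001.08659.
2. D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, *On the probability that a random digraph is acyclic*, AofA 2020, LIPIcs 159, 25:1–25:18.
3. S. Dovgal, É. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, *The birth of the strong components*, Random Structures Algorithms 64 (2024); arXiv:2009.12127.
4. R. W. Robinson, *Counting labeled acyclic digraphs*, in New Directions in the Theory of Graphs, Academic Press, 1973, 239–273.
5. É. de Panafieu and S. Dovgal, *Symbolic method and directed graph enumeration*, Acta Math. Univ. Comenian. 88 (2019), 989–996.
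6. S. Janson, D. E. Knuth, T. Łuczak and B. Pittel, *The birth of the giant component*, Random Structures Algorithms 4 (1993), 233–358.
7. P. Flajolet, B. Salvy and G. Schaeffer, *Airy phenomena and analytic combinatorics of connected graphs*, Electron. J. Combin. 11 (2004), R34.
8. N. G. de Bruijn, *The roots of trigonometric integrals*, Duke Math. J. 17 (1950), 197–226.
9. E. A. Bender, *Central and local limit theorems applied to asymptotic enumeration*, J. Combin. Theory Ser. A 15 (1973), 91–111.
10. T. Łuczak and T. G. Seierstad, *The critical behavior of random digraphs*, Random Structures Algorithms 35 (2009), 271–293.
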